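\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage[final]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pw}{\mathcal{P}W_\pi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cau}{\mathcal{C}}

\newtheorem{theorem}{Theorem}

\begin{document}
\sloppy
\title[The summation problem for nonharmonic Fourier series]
{The summation problem for nonharmonic Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the complete and minimal systems of exponentials in $L^2(-\pi,\pi)$
whose Fourier series admit a linear summation method. We show that this property is
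strictly stronger than hereditary completeness, and that for perturbations of the
integers the critical constant for both properties is $1/4$. The last result answers
a question of A.~Baranov, Yu.~Belov and A.~Kulikov.
\end{abstract}

\maketitle

When can a function be recovered from its nonharmonic Fourier series by a linear procedure?
Let $\Lambda\subset\CC$, and suppose that the exponentials $e_\lambda(t)=e^{i\lambda t}$,
$\lambda\in\Lambda$, form an {\it exact} (complete and minimal) system in $L^2(-\pi,\pi)$,
with biorthogonal system $\{\tilde e_\lambda\}$. We call the system {\it summable} if there are
finitely supported functions $c_n:\Lambda\to\CC$ (a linear summation method) such that
$$
\Bigl\|f-\sum_{\lambda\in\Lambda}c_n(\lambda)(f,\tilde e_\lambda)e_\lambda\Bigr\|\to0,
\qquad f\in L^2(-\pi,\pi).
$$
The problem is to decide summability from the {\it generating function} $G$. This is the entire
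function, unique up to a constant factor, with simple zeros exactly on $\Lambda$ and such that
$G(z)/(z-\lambda)$, $\lambda\in\Lambda$, lies in the Paley--Wiener space $\pw$.

Belov and Lyubarskii \cite{bl} proved that the Muckenhoupt condition $|G|^2\in(A_2)$ is sufficient.
An obvious necessary condition is {\it hereditary completeness}, that is, completeness of all the
mixed systems $\{\tilde e_\lambda\}_{\lambda\in\Lambda_1}\cup\{e_\lambda\}_{\lambda\in\Lambda\setminus\Lambda_1}$,
$\Lambda_1\subset\Lambda$. Baranov, Belov and Borichev showed in \cite{bbb} that it can fail, and in
\cite{shift} they used their analysis of mixed systems to solve the Carlsson--Sundberg problem on
restricted shifts. For a class of functions $G$ concentrated on a lacunary sequence of intervals,
Baranov, Belov and Kulikov \cite{bbk} found that hereditary completeness holds exactly when these
intervals have infinite logarithmic length. Our main result is a criterion for summability which
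requires no assumptions on $\Lambda$ beyond exactness. We write $H$ for the Hilbert transform.

\begin{theorem}\label{TA}
Let $\Lambda\subset\CC$, and let $\{e_\lambda\}_{\lambda\in\Lambda}$ be exact in $L^2(-\pi,\pi)$,
with generating function $G$. The following are equivalent.
\begin{itemize}
\item[(i)] The system is summable.
\item[(ii)] There is a measurable function $v\ge0$ such that
\begin{equation}\label{twow}
\int_\R|Hf|^2v\,dx\le\int_\R\frac{|f|^2}{|G|^2}\,dx,\qquad f\in L^2(\R),
\end{equation}
and
\begin{equation}\label{div}
\int_\R|G(x)|\sqrt{v(x)}\,\frac{dx}{1+|x|}=\infty.
\end{equation}
\item[(iii)] There is a function $Q$, analytic and with positive real part in $\CC_+$, such that
$\re Q\ge|G|^2$ a.e.\ on $\R$ and
$$
\int_\R\frac{|G(x)|\sqrt{\re Q(x)}}{|Q(x)|}\,\frac{dx}{1+|x|}=\infty.
$$
\end{itemize}
\end{theorem}

Inequality \eqref{twow} forces $|G|\sqrt v\le1$, so the integral in \eqref{div} is a weighted
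logarithmic length. The case $v=c|G|^{-2}$ is the theorem of \cite{bl}. We also see that summability
depends only on $|G|$ on the real line, up to a factor bounded above and below.

Now let $\Lambda=\{\lambda_n\}_{n\in\Z}\subset\R$. If $\sup_n|\lambda_n-n|<1/4$, then the exponentials
form a Riesz basis by the Kadets theorem. Following \cite{bb}, it was asked in \cite{bbk} to find the
{\it synthesis constant} $\delta_{crit}$, the infimum of $\sup_n|\lambda_n-n|$ over the exact systems
which are not hereditarily complete. The bounds obtained there are $1/4\le\delta_{crit}\le1/2$.
We first show that at $1/4$, where the basis property may be lost, summability persists.

\begin{theorem}\label{TB}
Every exact system $\{e_{\lambda_n}\}_{n\in\Z}$ with $\lambda_n\in\R$ and $|\lambda_n-n|\le1/4$ is summable.
\end{theorem}

Beyond $1/4$ both properties can fail, and they do not fail together. Given $1/4<\delta\le1/2$ and $b>0$, put
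$$
N(x)=\bigl(\log(3+|x|)\bigr)^{b/(4\delta-1)},\qquad
a_0=0,\quad a_{k+1}=a_k+\lceil N(a_k)\rceil,\quad a_{-k}=-a_k\quad(k\ge0).
$$
For $k\in\Z$ set $\lambda_{a_k}=a_k$ and
\begin{equation}\label{saw}
\lambda_n=n+\delta\,\frac{a_k+a_{k+1}-2n}{a_{k+1}-a_k},\qquad a_k<n<a_{k+1}.
\end{equation}
Thus $|\lambda_n-n|<\delta$ for all $n$.

\begin{theorem}\label{TC}
The system $\{e_{\lambda_n}\}_{n\in\Z}$ defined by \eqref{saw} is complete and uniformly minimal in
$L^2(-\pi,\pi)$. It is summable if and only if $b\le2$, and it is hereditarily complete if and only if $b\le3$.

In particular, $\delta_{crit}=1/4$, and there exist hereditarily complete systems of exponentials
with no linear summation method.
\end{theorem}

For abstract systems of vectors, the gap between the two properties goes back to Larson and Wogen
\cite{lw}; see also \cite{klp}. We do not obtain a general criterion for hereditary completeness.

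Sufficiency in Theorem~\ref{TA} rests on a trace class version of an identity from \cite{bbb,bbk}.
Necessity comes from a lifting argument for operators which are diagonal with respect to the system.
It is modelled on the work of Cotlar and Sadosky \cite{cs} and Arocena \cite{ar}, and the relation
between (ii) and (iii) is essentially the two-weight Helson--Szeg\H o theorem of \cite{cs}. In the proof
of Theorem~\ref{TC} we borrow from \cite{bbb,shift,bbk} the use of several sampling lattices and the idea
of seeking a counterexample as a meromorphic multiple of $G$.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the running variables, and $A\asymp B$ if
$A\lesssim B\lesssim A$.

\begin{proof}[Proof of Theorem~\ref{TA}]
The antiunitary map $f\mapsto(2\pi)^{-1/2}\int_{-\pi}^\pi\overline{f(t)}e^{izt}dt$ onto $\pw$ takes
$e_\lambda$ and $\tilde e_\lambda$ to constant multiples of
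$$
K_\lambda(z)=\frac{\sin\pi(z-\bar\lambda)}{\pi(z-\bar\lambda)}
\qquad\text{and}\qquad
g_\lambda(z)=\frac{G(z)}{G'(\lambda)(z-\lambda)}.
$$
The reproducing kernels $K_\lambda$ are complete, so $G\notin L^2(\R)$. By Young's theorem \cite{young},
the system biorthogonal to an exact system of exponentials is complete, so the $g_\lambda$ are complete too.

Call a bounded operator $D$ on $\pw$ {\it diagonal} if there are numbers $c_\lambda$ such that
$(Df)(\lambda)=c_\lambda f(\lambda)$ for all $f\in\pw$, $\lambda\in\Lambda$. Then
$Dg_\lambda=c_\lambda g_\lambda$ and $D^*K_\lambda=\bar c_\lambda K_\lambda$. Hence a sequence of diagonal
operators tends strongly to $I$ if and only if the sequence of their adjoints does. Let $\mathcal K$ be the
space of operators $f\mapsto\sum c_\lambda f(\lambda)g_\lambda$ given by finite sums. Then (i) means that
$I$ is a strong limit of a sequence in $\mathcal K$.

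Fix $\lambda_0\in\Lambda$ and put $u_0=G/(z-\lambda_0)$. Recall that $\|f/(z-w)\|\le2\pi\|f\|$ whenever
$f\in\pw$ and $f(w)=0$. The function $G$ is reproduced by convolution with the Fourier transform of a
smooth compactly supported function, and therefore
\begin{equation}\label{pp}
\max_{|\zeta|\le2}|G(x+\zeta)|\lesssim\int_\R\frac{|G(t+iy)|}{(1+|t-x|)^4}\,dt,\qquad x\in\R,\quad y\in\{0,1\}.
\end{equation}
In particular,
$$
|G(x)|^2\lesssim U(x):=\int_\R\frac{|G(t)|^2\,dt}{1+(t-x)^2}.
$$

We write $\cau\mu(w)=\int_\R(t-w)^{-1}d\mu(t)$; on $\R$ this means the boundary value from $\CC_+$.
For every finite complex measure $\mu$ with $\mu(\R)=1$,
\begin{equation}\label{loglen}
\int_{E(\mu)}\frac{dx}{1+|x|}<\infty,\qquad\text{where }
E(\mu)=\bigl\{x\in\R:|1+x\,\cau\mu(x)|>1/2\bigr\}.
\end{equation}
Indeed, $1+x\,\cau\mu(x)=\cau(t\mu)(x)$. For $2^j\le|x|<2^{j+1}$, the part of $\mu$ outside
$\Gamma_j=\{2^{j-1}\le|t|\le2^{j+2}\}$ contributes at most $C\int\min(1,2^{-j}|t|)\,d|\mu|=o(1)$.
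By the weak type $(1,1)$ inequality, the contribution of the remaining part exceeds $1/4$ on a set of
measure at most $C2^j|\mu|(\Gamma_j)$. Summing over $j$ gives \eqref{loglen}.

\smallskip
(iii)$\Rightarrow$(ii). For $\eps>0$ the function $P=1/(Q+\eps)$ lies in $H^\infty(\CC_+)$, and
$\re P\le|P|^2/\re P\le|G|^{-2}$ on $\R$. Let $f\in L^2(\R)$, and let $f_+=(f+iHf)/2$ be its projection
onto $H^2$. Since $Pf_+\in H^2$,
$$
\int|f_+|^2\re P=\re\int Pf_+\bar f
\le\Bigl(\int|f_+|^2\re P\Bigr)^{1/2}\Bigl(\int\frac{|f|^2}{|G|^2}\Bigr)^{1/2}.
$$
Hence $\int|Hf|^2\re P\le9\int|f/G|^2$. Letting $\eps\to0$, we get (ii) with $v=\frac19\re(1/Q)$.

\smallskip
(ii)$\Rightarrow$(i). Suppose that (i) fails. We begin with a standard duality argument, going back to
Grothendieck. The strong topology is metrizable on bounded sets, so $I$ is not in the strong closure of
the unit ball of $\mathcal K$. By the Hahn--Banach theorem there is a finite rank operator $\tau_1$ with
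$|\tr\tau_1|>1$ and $|\tr(\tau_1D)|\le\|D\|$, $D\in\mathcal K$. Extending this functional from
$\mathcal K$ to the compact operators, we represent it by an operator $\tau_2$ of trace norm at most $1$.
Then $\tau_1-\tau_2$ annihilates $\mathcal K$ and has nonzero trace. After normalization, its Schmidt
expansion gives $f_l,h_l\in\pw$ such that
\begin{equation}\label{trace}
\sum_l\bigl(\|f_l\|^2+\|h_l\|^2\bigr)<\infty,\qquad
\sum_l(f_l,h_l)=1,\qquad
\sum_lf_l(\lambda)(g_\lambda,h_l)=0\quad(\lambda\in\Lambda).
\end{equation}

Put $\phi=\sum_lf_l\bar h_l\in L^1(\R)$, $A_l=\cau(G\bar h_l)$, $B=\cau\phi$, and consider the entire function
\begin{equation}\label{psi}
\Psi(w)=\sum_l\Bigl(\frac{f_l(w)G(z)-G(w)f_l(z)}{z-w},\,h_l\Bigr).
\end{equation}
We claim that \eqref{trace} implies $\Psi=0$, that is,
\begin{equation}\label{main}
\sum_lf_l(w)A_l(w)=G(w)B(w),\qquad w\notin\R.
\end{equation}
The quotient in \eqref{psi} equals
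$$
f_l(w)u_0(z)+(w-\lambda_0)\,\frac{f_l(w)u_0(z)-u_0(w)f_l(z)}{z-w}.
$$
So it belongs to $\pw$, and
$|\Psi(w)|\lesssim(1+|w|)\sum_l\bigl(|f_l(w)|+|u_0(w)|\,\|f_l\|\bigr)\|h_l\|$.
By \eqref{trace}, $\Psi$ vanishes on $\Lambda$. Thus $\Psi/(w-\lambda_0)$ is in $\pw$ and vanishes on
$\Lambda\setminus\{\lambda_0\}$, whence $\Psi=cG$ for a constant $c$.

Assume that $c\ne0$. We have $|A_l(x+i)|\le\|h_l\|U(x)^{1/2}$, while $B(x+i)$ and
$\sum_l|f_l(x+i)|\,\|h_l\|$ tend to $0$ as $|x|\to\infty$. Hence $|G(x+i)|^2=o(U(x))$. Let
$\omega_R(x)=(1+x^2/R^2)^{-1}$, $R\ge1$. The convolution of $\omega_R$ with $(1+x^2)^{-1}$ is at most
$C\omega_R$. Using \eqref{pp}, we obtain for every $\eps>0$
$$
\int|G|^2\omega_R\lesssim\int|G(x+i)|^2\omega_R
\le C_\eps+\eps\int U\omega_R\lesssim C_\eps+\eps\int|G|^2\omega_R,
$$
with constants independent of $R$. All these integrals are finite. Fixing a small $\eps$ and letting
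$R\to\infty$, we get $G\in L^2(\R)$, which is false. This proves the claim.

Now let $v$ satisfy \eqref{twow}. As $s\to+\infty$, $e^{-isx}H(e^{isx}f)\to-if$ in $L^2(\R)$, so
Fatou's lemma gives $v|G|^2\le1$ a.e. Applying \eqref{twow} to truncations of $G\bar h_l$ and using
Fatou's lemma again, we find that $\int|A_l|^2v\le4\pi^2\|h_l\|^2$. The $l$-th term of \eqref{psi} equals
$f_lA_l-G\,\cau(f_l\bar h_l)$ a.e.\ on $\R$, and $\sum_l\cau(f_l\bar h_l)$ converges to $B$ in measure.
Therefore $|GB|\le\sum_l|f_lA_l|$ a.e., and
$$
\int_\R|GB|\sqrt v\,dx\le2\pi\sum_l\|f_l\|\,\|h_l\|<\infty.
$$
Outside $E(\phi\,dx)$ we have $|B(x)|\ge1/(2|x|)$. On $E(\phi\,dx)$ we use \eqref{loglen} and
$|G|\sqrt v\le1$. Thus the integral in \eqref{div} converges, and (ii) fails.

\smallskip
(i)$\Rightarrow$(iii). Suppose that (iii) fails. For a bounded operator $D$ on $\pw$ put
$$
\widetilde D(x)=\frac{(DK_{x+i},K_{x+i})}{\|K_{x+i}\|^2},\qquad x\in\R.
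$$
We will prove that for every diagonal operator $D$
\begin{equation}\label{limit}
\text{there are $x_R\in[R,R^2]$ such that $\widetilde D(x_R)$ has a limit as $R\to\infty$,}
\end{equation}
and then that this is incompatible with (i).

We may assume that $\|D\|\le1$. Let $\mathcal U=\{u\in\pw:zu\in\pw\}$. For $u\in\mathcal U$ the function
$D(zu)-zDu$ vanishes on $\Lambda$, and its quotient by $z-\lambda_0$ is in $\pw$. Hence
\begin{equation}\label{comm}
D(zu)-zDu=\ell(u)G,\qquad u\in\mathcal U,
\end{equation}
for a linear functional $\ell$. For $w=x+i$ with $G(w)\ne0$ put
$$
s_w=\frac{K_w}{K_w(w)},\qquad u_w=\frac{G-G(w)s_w}{z-w}\in\pw.
$$
Then $(z-w)(u_0-u_w)=(\lambda_0-w)u_0+G(w)s_w$, so $u_0-u_w\in\mathcal U$. Evaluating \eqref{comm} at $w$
gives $\ell(u_0-u_w)=\widetilde D(x)-c_{\lambda_0}$. For two such points $w=x+i$, $w'=x'+i$ we get
\begin{equation}\label{berezin}
\widetilde D(x)-\widetilde D(x')=\ell(u_{w'}-u_w).
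\end{equation}
If $\ell=0$, then \eqref{limit} follows. So let $\ell\neq0$.

Define an isometry $V:\pw\to L^2(\R)\oplus\pw$ by $Vu=Du\oplus(I-D^*D)^{1/2}u$, and identify $L^2(\R)$ with
the first summand. Put
$$
\mathcal M=\{h\in L^2(\R):xh\in L^2(\R)\},\qquad
\gamma(h)=\int_\R h\bar G,\qquad \mathcal M_0=\{h\in\mathcal M:\gamma(h)=0\}.
$$
The space $\mathcal U$ is dense in $\pw$, and $\mathcal M_0$ is dense in $L^2(\R)$ because
$G\notin L^2(\R)$. By \eqref{comm},
\begin{equation}\label{form}
(V(zu),h)-(Vu,xh)=\ell(u)\overline{\gamma(h)},\qquad u\in\mathcal U,\quad h\in\mathcal M.
\end{equation}
It follows that the correspondence
$$
Vu+h\mapsto V(zu)+xh,\qquad u\in\mathcal U,\quad h\in\mathcal M_0,
$$
is symmetric. Its range lies in the closure of its domain, so it is single-valued and is a densely
defined symmetric operator in this closure. Like every symmetric operator, it has a self-adjoint
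extension $Y$ in a possibly larger Hilbert space.

Fix $h_0\in\mathcal M$ with $\gamma(h_0)=1$. For $w\in\CC_+$ put
$$
\xi_w=h_0-(Y-w)^{-1}\bigl((x-w)h_0\bigr),\qquad F(w)=\bigl(\xi_w,(x-\bar w)h_0\bigr).
$$
The function $F$ is analytic. For every $g$ in the domain of $Y$,
\begin{equation}\label{xi}
\bigl((Y-\bar w)g,\xi_w\bigr)=(Yg,h_0)-(g,xh_0),
\end{equation}
and the right-hand side does not depend on $w$. For $g=Vu$, $u\in\mathcal U$, it equals $\ell(u)$ by
\eqref{form}; in particular, $\xi_w\ne0$. For $g\in\mathcal M_0$ it vanishes, and so
$$
\bigl(\xi_w,(x-\bar w)h\bigr)=F(w)\overline{\gamma(h)}
=F(w)\Bigl(\frac G{x-w},(x-\bar w)h\Bigr),\qquad h\in\mathcal M.
$$
Thus the orthogonal projection of $\xi_w$ onto $L^2(\R)$ is $F(w)G/(x-w)$. Next, the vector
$r=h_0-\xi_w$ satisfies $(Y-w)r=(x-w)h_0$. With $y=\im w$, this gives
\begin{gather*}
F(w)=\bigl(h_0,(x-w)h_0\bigr)-\bigl(r,(Y-w)r\bigr)-2iy(\xi_w,h_0),\\
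\im F(w)=y\bigl(\|h_0\|^2-\|r\|^2-2\re(\xi_w,h_0)\bigr)=-y\|\xi_w\|^2.
\end{gather*}
Hence $Q_0=1/(iF)$ is analytic in $\CC_+$, and
$$
\re\frac1{Q_0(w)}=y\|\xi_w\|^2,\qquad
\re Q_0(w)=\frac{y\|\xi_w\|^2}{|F(w)|^2}\ge y\int_\R\frac{|G(t)|^2}{|t-w|^2}\,dt.
$$
In particular $\re Q_0(x+i)\ge U(x)$. So, for a large constant $C$, the function $Q(z)=CQ_0(z+i)$
satisfies $\re Q\ge|G|^2$ on $\R$. Since (iii) fails,
$$
\int_\R\frac{|G(x)|\alpha(x)}{1+|x|}\,dx<\infty,\qquad\text{where }\alpha(x)=\|\xi_{x+i}\|.
$$
Harnack's inequality and the Herglotz representation, applied to $\re(1/Q_0)$, yield
\begin{equation}\label{harnack}
\alpha(x)\lesssim(1+|x-t|)\alpha(t),\qquad
\int_\R\frac{\alpha(t)^2\,dt}{1+(t-x)^2}\le\pi\re\frac1{Q_0(x+2i)}\lesssim\alpha(x)^2.
\end{equation}
From the first of these estimates and \eqref{pp} we conclude that
\begin{equation}\label{beta}
\sum_{n\in\Z}\frac{\beta_n}{1+|n|}<\infty,\qquad\text{where }\beta_n=\alpha(n)\max_{|\zeta|\le2}|G(n+\zeta)|.
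\end{equation}

Let $\mathsf P$ be the spectral measure of $Y$, and let $\mathsf P_n=\mathsf P([n,n+1))$. The unit vector
$K=K_{n+1/2}$ satisfies $K\ge2/\pi$ on $[n,n+1]$. Given $u\in\pw$ and $t\in[n,n+1]$, write
$u=\frac{u(t)}{K(t)}K+(z-t)\psi_t$. Here $\psi_t\in\mathcal U$, $\|\psi_t\|\lesssim\|u\|$, and
$V((z-t)\psi_t)=(Y-t)V\psi_t$. For an interval $J$ containing $t$ we get
$$
\|\mathsf P(J)Vu\|\le\frac\pi2|u(t)|\,\|\mathsf P(J)VK\|+C|J|\,\|u\|.
$$
Split $[n,n+1)$ into $m$ equal intervals, take the $\ell^2$ sum of these inequalities, and let
$m\to\infty$. We obtain $\|\mathsf P_nVu\|\le\frac\pi2\max_{[n,n+1]}|u|$. Since \eqref{xi} does not depend
on $w$, for $u\in\mathcal U$ we have
$$
\ell(u)=\sum_n\bigl((Y+i)\mathsf P_nVu,\xi_i\bigr)=\sum_n\bigl((Y-n+i)\mathsf P_nVu,\xi_{n+i}\bigr),
$$
and therefore
\begin{equation}\label{ell}
|\ell(u)|\lesssim\sum_n\alpha(n)\max_{[n,n+1]}|u|.
\end{equation}

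For $w=x+i$ and $t\in\R$ we have $|u_w(t)|\lesssim|G(t)|/|t-w|+|G(w)|/|t-w|^2$. By \eqref{harnack} and the
Cauchy--Schwarz inequality, $\sum_n\alpha(n)(1+|n-x|)^{-2}\lesssim\alpha(x)$. Thus \eqref{berezin} and
\eqref{ell} give
$$
|\widetilde D(x)-\widetilde D(x')|\lesssim\sigma(x)+\sigma(x'),\qquad
\text{where }\sigma(x)=\sum_n\frac{\beta_n}{1+|n-x|}.
$$
The numbers
$$
\frac{1+|n|}{\log R}\int_R^{R^2}\frac{dx}{x(1+|n-x|)},\qquad n\in\Z,\quad R\ge2,
$$
are uniformly bounded, because $1+|n|\le x+(1+|n-x|)$, and for fixed $n$ they tend to $0$ as $R\to\infty$.
By \eqref{beta}, the mean of $\sigma$ over $[R,R^2]$ with respect to $dx/x$ tends to $0$.
This proves \eqref{limit}.

Finally, suppose that $D_n\in\mathcal K$ and $D_n\to I$ strongly. Then $\sup_n\|D_n\|<\infty$,
$D_n^*\to I$ strongly, and $\widetilde D_n\to1$ locally uniformly. On the other hand,
$\widetilde D_n(x)\to0$ as $x\to\infty$ for each $n$. We can therefore find differences
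$T_k=D_{n_k}-D_{m_k}$ and intervals $J_l=[R_l,R_l^2]$, $R_l\to\infty$, such that for all $k,l\ge1$
\begin{gather*}
|\widetilde T_k-1|\le10^{-k}\ \text{ on }J_{2k},\qquad
|\widetilde T_k|\le10^{-k}\ \text{ on }J_l\quad(l\ne2k),\\
\|T_k^*T_l\|+\|T_kT_l^*\|\le10^{-k}\quad(l<k).
\end{gather*}
(Start with $R_1=2$, and at step $k$ choose $m_k$, $R_{2k}$, $n_k$, $R_{2k+1}$ sufficiently large, in this
order.) By the Cotlar--Stein lemma, $\sum_kT_k$ converges strongly to a bounded operator $D$, which is
diagonal. We have $|\widetilde D-1|\le1/9$ on every $J_{2k}$ and $|\widetilde D|\le1/9$ on every $J_{2k+1}$.
This contradicts \eqref{limit}, so (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
For a bounded real sequence $d=(d_n)_{n\in\Z}$ put
$$
S_d(z)=\sum_nd_n\Bigl(\frac1{n-z}-\frac n{1+n^2}\Bigr),\qquad
G_d(z)=\sin\pi z\prod_n\Bigl(1+\frac{d_n}{n-z}\Bigr)e^{-nd_n/(1+n^2)}.
$$
The zeros of the entire function $G_d$ are the points $n+d_n$. If they are separated, then, taking
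logarithms of the factors, we get for $z=x+iy$
\begin{equation}\label{prod}
|G_d(z)|\asymp
\begin{cases}
\exp\bigl(\pi|y|+\re S_d(z)\bigr),&|y|\ge1,\\
\dist(z,\{n+d_n\})\,|G_d(x+i)|,&|y|\le1.
\end{cases}
\end{equation}
Also, $S_d(z)=O(\log(2+|z|))$ for $|y|\ge1$, so $G_d$ has exponential type $\pi$.

Take $d_n=\lambda_n-n$. The quotient $G/G_d$ has exponential type, has no zeros, and is polynomially
bounded for $|y|\ge1$. Hence it is constant. Let $d(t)=d_n$ for $|t-n|<1/2$, and put
$$
Q_0(z)=\exp\Bigl[2\int_\R d(t)\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)dt\Bigr],\qquad Q(z)=Q_0(z+i).
$$
Since $|d|\le1/4$, we have $\re Q_0\ge0$ in $\CC_+$. By the Schwarz--Pick lemma, the function
$q(y)=|Q(iy)|/y$ is nonincreasing, and $|Q(iy)|\asymp|Q_0(iy)|$ for $y\ge1$. Now \eqref{prod} gives
$$
|G(t)|^2\lesssim|Q(t)|\quad(t\in\R),\qquad e^{-2\pi y}|G(iy)|^2\asymp yq(y)\quad(y\ge1).
$$
We use the Fej\'er--Riesz inequality
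\begin{equation}\label{fr}
\int_0^\infty e^{-2\pi y}|f(iy)|^2\,dy\lesssim\|f\|^2,\qquad f\in\pw.
\end{equation}
For $f=G/(z-\lambda_0)$ it shows that $\int_1^\infty q(y)\,dy/y<\infty$. Thus $q(y)\to0$, so $\re Q$ is the
Poisson integral of its boundary values, and
$$
\int_\R\frac{\re Q(t)}{t^2+y^2}\,dt\le\pi q(y).
$$

Let $y\ge2$. By Harnack's inequality, $\re Q(t)\lesssim(t^2+y^2)|Q(iy)|$. Apply Zygmund's inequality
$\int|\tilde u|\lesssim1+\int u\log^+u$ for the conjugate function to $u=\re Q/|Q(iy)|$ and to the harmonic
measure at $iy$. We obtain
$$
W(y):=\int_\R\frac{|G(t)|^2}{t^2+y^2}\,dt\lesssim q(y)+\int_\R\re Q(t)\,\frac{\log(t^2+y^2)}{t^2+y^2}\,dt.
$$
Since
$$
\frac{\log(t^2+y^2)}{t^2+y^2}\le\frac{2\log y}{t^2+y^2}+2\int_y^\infty\frac{ds}{s(t^2+s^2)},
$$
it follows that
\begin{equation}\label{W}
W(y)\lesssim q(y)\log y+\int_y^\infty q(s)\,\frac{ds}s.
\end{equation}

Assume that the system is not summable. Then we have \eqref{trace} and \eqref{main}. Here
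$|A_l(iy)|\le\|h_l\|W(y)^{1/2}$ and $y|B(iy)|\to1$, so \eqref{fr} implies that
$$
\int^\infty\frac{q(y)}{W(y)}\,\frac{dy}y\asymp\int^\infty\frac{e^{-2\pi y}|G(iy)|^2}{y^2W(y)}\,dy<\infty.
$$
Put $p(s)=q(e^s)$ and $P(s)=\int_s^\infty p$. By \eqref{W}, the function $p(s)/(sp(s)+P(s))$ is integrable
at infinity. However, $p$ is nonincreasing, and so
$$
\int_s^{2s}\frac{p(r)\,dr}{rp(r)+P(r)}\ge\frac{sp(2s)}{3sp(2s)+P(2s)}
\ge\frac18\Bigl(1-\frac{P(4s)}{P(2s)}\Bigr).
$$
The sum of the right-hand sides over $s=2^k$ diverges, because $P>0$ and $P(s)\to0$.
Hence the system is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Call the intervals $I_k=[a_k,a_{k+1})$ {\it blocks}. Note that $|I_k|\asymp N(t)$ for $t\in I_k$, and that
$N(t)\lesssim N(x)+|t-x|^{1/2}$. Let $r=(r_n)$ be a bounded real sequence with uniformly bounded variation
on the blocks and with zero sum over all but finitely many of them. Then
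\begin{equation}\label{block}
\re S_r(z)=\sum_n(r_n-r_{n-1})\log^+\frac{N(x)}{|z-n|}+O(1),\qquad z=x+iy,\quad|y|\ge1.
\end{equation}
To see this, we may change finitely many terms and assume that all the block sums vanish. The series
$\sum r_nn/(1+n^2)$, summed by blocks, converges. The blocks at distance greater than $N(x)$ from $x$
contribute to $\sum r_n/(n-z)$ at most
\begin{equation}\label{far}
C\int_{|t-x|>N(x)}\frac{N(t)}{(t-x)^2}\,dt=O(1).
\end{equation}
The other blocks are bounded in number and fill an interval whose endpoints are at distance
$\asymp N(x)$ from $x$. If $|y|\ge N(x)$, they contribute $O(1)$. Otherwise we write
$\re\frac1{n-z}=L(n+1)-L(n)+O(|n-z|^{-2})$ with $L(n)=\log\frac{|n-z|}{N(x)}$, and summation by parts gives
\eqref{block}.

Let $\Lambda=\{\lambda_n\}$, $d_n=\lambda_n-n$ and $G=G_d$. We have
$1/2\le\lambda_{n+1}-\lambda_n\le3/2$. The block sums of $d$ vanish. The increments $d_n-d_{n-1}$ equal
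$\delta+O(1/N(n))$ for $n=a_k,a_k+1$, and are $O(1/N(n))$ for all other $n$. By \eqref{prod} and
\eqref{block}, for all $z=x+iy$,
\begin{equation}\label{G}
|G(z)|\asymp e^{\pi|y|}\min\bigl(1,\dist(z,\Lambda)\bigr)\,\Omega(z)^{2\delta},\qquad
\Omega(z)=1+\frac{N(x)}{1+\dist(z,\{a_k\})}.
\end{equation}
Since $4\delta>1$, we have $\int_{I_k}\Omega^{4\delta}\asymp N(a_k)^{4\delta}$, and hence
\begin{equation}\label{mean}
\int_{-R}^R|G(x)|^2\,dx\lesssim R\log^bR,\qquad R\ge2.
\end{equation}
So $G/(z-\lambda)\in\pw$ for $\lambda\in\Lambda$. If $f\in\pw$, then $f/G\to0$ on large circles which stay
at a fixed distance from $\Lambda$. By the residue theorem,
\begin{equation}\label{lagr}
\frac{f(z)}{G(z)}=\sum_{\lambda\in\Lambda}\frac{f(\lambda)}{G'(\lambda)(z-\lambda)},
\end{equation}
where $|G'(\lambda)|\asymp\Omega(\lambda)^{2\delta}\ge1$ and $\{f(\lambda)\}\in\ell^2$. Thus the system is
exact, and $G$ is its generating function.

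For $\lambda\in\Lambda$ put $\rho=1+\dist(\lambda,\{a_k\})$. Consider separately the interval
$|t-\lambda|\le\rho/2$, the rest of the blocks within distance $N(\lambda)$ of $\lambda$, and the other
blocks, for which we use \eqref{far}. Since $4\delta\le2$, we get
$$
\int_\R\frac{\Omega(t)^{4\delta}\,dt}{1+(t-\lambda)^2}
\lesssim\Omega(\lambda)^{4\delta}+\frac{N(\lambda)^{4\delta}}{\rho^2}+1\lesssim\Omega(\lambda)^{4\delta}.
$$
Hence $\sup_\lambda\|g_\lambda\|<\infty$, that is, the system is uniformly minimal.

\smallskip
{\it If $b>2$, then the system is not summable.}
Let $v$ satisfy \eqref{twow}. Fix $k$, write $N=N(a_k)$, and test \eqref{twow} on
$f=|G|^2\mathbf 1_{[a_k,a_k+1]}$. Since $\int f\asymp N^{4\delta}$, we obtain
$$
\int_{s\le|x-a_k|\le2s}v\,dx\lesssim s^2N^{-4\delta},\qquad s\ge2.
$$
Let $I'_k$ be the interval of the points for which $a_k$ is a nearest element of $\{a_l\}$. On
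$I_k'\cap\{s\le|x-a_k|\le2s\}$ we have $|G|\lesssim(N/s)^{2\delta}$, so the integral of $|G|\sqrt v$ over
this set is $O(s^{3/2-2\delta})$. We sum over dyadic $s\lesssim N$, and use $|G|\sqrt v\le1$ for
$|x-a_k|\le2$. This gives
$$
\int_{I'_k}|G|\sqrt v\,dx\lesssim N^{3/2-2\delta}\asymp|I'_k|\log^{-b/2}(3+|a_k|).
$$
For $b>2$ the integral in \eqref{div} therefore converges, and we apply Theorem~\ref{TA}.

\smallskip
{\it If the system is not summable, then $b>2$.}
Take $f_l,h_l$ as in \eqref{trace}. Let $\Delta_0=[-1,1]$ and $\Delta_\nu=\{2^{\nu-1}<|t|\le2^\nu\}$,
$\nu\ge1$. Choose a positive sequence $\eta\in\ell^2$ with
$\eta_\nu^2\ge\sum_l\int_{\Delta_\nu}(|f_l|^2+|h_l|^2)$, and put
$\eta_j^*=\sum_\nu2^{-|\nu-j|/4}\eta_\nu$. Then $\eta^*\in\ell^2$. Let $y=2^j$, $j\ge1$. The Cauchy formula
for $e^{i\pi z}f_l\in H^2$, estimate \eqref{mean}, and the Cauchy--Schwarz inequality on each $\Delta_\nu$ give
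\begin{align}
e^{-\pi y}\Bigl(\sum_l|f_l(iy)|^2\Bigr)^{1/2}
&\lesssim\sum_\nu\frac{2^{\nu/2}\eta_\nu}{2^\nu+2^j}\lesssim2^{-j/2}\eta_j^*,\notag\\
\Bigl(\sum_l|A_l(iy)|^2\Bigr)^{1/2}
&\lesssim\sum_\nu\frac{2^{\nu/2}(1+\nu)^{b/2}\eta_\nu}{2^\nu+2^j}\lesssim2^{-j/2}j^{b/2}\eta_j^*.\label{A}
\end{align}
Since $|G(iy)|\gtrsim e^{\pi y}$ and $y|B(iy)|\to1$, identity \eqref{main} implies that
$j^{-b/2}\lesssim(\eta_j^*)^2$ for large $j$. Hence $b>2$.

\smallskip
{\it If the system is not hereditarily complete, then $b>3$.}
A unit vector $f\in\pw$ orthogonal to a mixed system satisfies $f(\lambda)(g_\lambda,f)=0$ for all
$\lambda\in\Lambda$. So \eqref{trace} holds with the single term $f_1=h_1=f$, and \eqref{main} becomes
$$
mA=B,\qquad\text{where }m=f/G,\quad A=\cau(G\bar f),\quad B=\cau(|f|^2).
$$
Since $B$ does not vanish off $\R$, the zero set $\mathcal Z$ of $m$ is real. The set of poles of $m$ is
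$\Lambda_1=\{\lambda\in\Lambda:f(\lambda)\ne0\}$. Let us show that
\begin{equation}\label{sparse}
\sum_{\lambda\in\Lambda_1}\frac1{1+|\lambda|}<\infty.
\end{equation}

Choose $\theta_0\in\R$ such that $f$ has no zeros on $\theta_0+\frac12\Z$, and let
$\theta\in\{\theta_0,\theta_0+\frac12\}$. Computing the inner product in \eqref{psi} by sampling on
$\Z+\theta$, we get
$$
m(w)\sum_{t\in\Z+\theta}\frac{G(t)\overline{f(t)}}{t-w}=\cau\mu_\theta(w),
$$
where $\mu_\theta$ is the probability measure with masses $|f(t)|^2$ at $t\in\Z+\theta$. The function
$\cau\mu_\theta$ has positive derivative between its poles. Hence the zeros of $m$ are simple, and there is
at most one of them between two consecutive points of $\Z+\theta$. Moreover, $x\,\cau\mu_\theta(x)\ge0$ on
the interval joining $s\in\mathcal Z$ to the next point of $\Z+\theta$ in the direction away from the
origin. This interval lies in $E(\mu_\theta)$, and for one of the two values of $\theta$ its length is at
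least $1/2$. By \eqref{loglen}, $\sum_{s\in\mathcal Z}(1+|s|)^{-1}<\infty$.

For $y\ge1$ we have $|m(\pm iy)|=|B(\pm iy)/A(\pm iy)|\gtrsim1/y$. Expressing $|m(iy)m(-iy)|$ through the
Hadamard products of $f$ and $G$, we obtain
$$
\sum_{\lambda\in\Lambda_1}\log\frac{\lambda^2+y^2}{\lambda^2+1}
\le\sum_{s\in\mathcal Z}\log\frac{s^2+y^2}{s^2+1}+2\log y+O(1).
$$
Since $\int_1^\infty\log\frac{s^2+y^2}{s^2+1}\,\frac{dy}{y^2}\asymp(1+|s|)^{-1}$, integration gives
\eqref{sparse}.

Thanks to \eqref{sparse}, we can choose $\eta\in\ell^2$ above so that, in addition,
$$
\eta_\nu^2\ge\sum_{\lambda\in\Lambda\cap\Delta_\nu}|f(\lambda)|^2+2^{-\nu}\card(\Lambda_1\cap\Delta_\nu).
$$
Then \eqref{lagr} and the Cauchy--Schwarz inequality yield
$$
|m(i2^j)|\lesssim\sum_\nu\frac{2^{\nu/2}\eta_\nu^2}{2^\nu+2^j}\lesssim2^{-j/2}(\eta_j^*)^2.
$$
Together with \eqref{A} and $mA=B$, this shows that $1\lesssim j^{b/2}(\eta_j^*)^3$. Thus
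$j^{-b/3}\lesssim(\eta_j^*)^2$, and $b>3$.

\smallskip
{\it If $b>3$, then the system is not hereditarily complete.}
We modify $G$ by adding a zero near each $a_k$ and removing one inside each block. The removal is spread
over many consecutive zeros. Put
$$
\eps(x)=\log^{-b/3}(3+|x|),\qquad M(x)=\eps(x)N(x),\qquad
\kappa_n=\frac12+\Bigl(\frac14+\frac b{6\log(3+|n|)}\Bigr)\sign n.
$$
Note that $N^{1-4\delta}=\eps^3$, and that $M(x)\to\infty$, $M(x)=o(N(x))$ as $|x|\to\infty$. We have
\begin{equation}\label{kappa}
\exp\re S_\kappa(z)\asymp\eps(|z|)\,|z|^{-1/2},\qquad|\im z|\ge1.
\end{equation}
Indeed, the constant $1/2$ contributes $O(1)$ to $S_\kappa$. In the odd part we group $n$ with $-n$. The
terms with $n<|z|/2$ give $-2\sum_{0<n<|z|/2}(\kappa_n-\frac12)/n+O(1)$. The other terms give $O(1)$,
because $\kappa_{n+1}-\kappa_n=O(1/n)$.

Define $t_n=(1-\vartheta_n)\lambda_n+\vartheta_n\lambda_{n+1}$, where
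$$
\vartheta_{a_k}=\frac12,\qquad
\vartheta_n=\min\Bigl(1,\frac{(n-p_k)_+}{M(a_k)}\Bigr),\quad a_k<n<a_{k+1},
$$
and the real numbers $p_k\in I_k$ are chosen as follows. The sum $\sum_{n\in I_k}(t_n-\lambda_n)$ depends
continuously on $p_k$ and equals $a_{k+1}-p_k+O(M(a_k))$. So for large $|k|$ we can choose $p_k$ such that
the numbers
$$
r_n=t_n-\lambda_n-\kappa_n
$$
have zero sum over $I_k$. Then $(p_k-a_k)/|I_k|$ tends to $1/4$ as $k\to+\infty$ and to $3/4$ as
$k\to-\infty$. In the finitely many remaining blocks we set $\vartheta_n=0$ for $a_k<n<a_{k+1}$. Since
$\vartheta_{n+1}\ge\vartheta_n-1/2$ for all $n$, the sequence $\{t_n\}$ is separated. Let
$f=G_{d+\kappa+r}$; its zeros are the points $t_n$.

Up to errors $O(1/N(n))$, the increments $r_n-r_{n-1}$ are of two kinds. Those at $n=a_k-1,a_k,a_k+1$ are
bounded and add up to $-1$. Those in $[p_k,p_k+M(a_k)+1]$ are nonnegative, are $O(1/M(a_k))$, and add up
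to $1$. Therefore \eqref{prod}, \eqref{block} and \eqref{kappa} give
\begin{equation}\label{fG}
\Bigl|\frac{f(z)}{G(z)}\Bigr|\asymp\frac{\eps(|z|)}{|z|^{1/2}\,\Omega(z)}
\Bigl(1+\frac{N(x)}{M(x)+\dist(z,\{p_k\})}\Bigr),\qquad z=x+iy,\quad|y|\ge1.
\end{equation}
Fix a large $|k|$, put $R=|a_k|$, and write $\eps,N,M$ for the values of these functions at $a_k$.
By \eqref{G} and \eqref{fG},
$$
|f(x+i)|\asymp\frac\eps{\sqrt R}\,\Omega(x)^{2\delta-1}\,\frac N{M+|x-p_k|},\qquad x\in I_k.
$$
By \eqref{prod}, $|f(x)|\lesssim|f(x+i)|$ and $|f'(t_n)|\asymp|f(t_n+i)|$. Let
$\mathcal T=\{t_n:0<\vartheta_n<1\}$ be the set of the zeros of $f$ outside $\Lambda$. The block $I_k$
contains the point $t_{a_k}$ of $\mathcal T$, at which $|f'|\asymp\eps N^{2\delta-1}R^{-1/2}$, and $O(M)$
other points of $\mathcal T$, at which $|f'|\asymp R^{-1/2}$. Since $\Omega^{2\delta-1}\le1$, we get
$$
\int_{I_k}|f|^2\,dx+\sum_{t\in\mathcal T\cap I_k}\frac1{|(t-i)f'(t)|^2}
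\lesssim\frac{\eps^2N^2}{RM}+\frac{N^{2-4\delta}}{\eps^2R}+\frac MR=\frac{3\eps N}R.
$$
The sum of these bounds over $k$ is finite, because $\int^\infty\eps(x)\,dx/x<\infty$ for $b>3$. Hence
$f\in\pw$ and, as $\mathcal T$ is separated,
$$
\Phi(u)=\frac{u(i)}{f(i)}+\sum_{t\in\mathcal T}\frac{u(t)}{(t-i)f'(t)}
$$
is a bounded functional on $\pw$. Clearly, $\Phi(f)=1$.

Let $\Lambda_1=\{\lambda\in\Lambda:f(\lambda)\ne0\}$. For $\lambda\in\Lambda_1$, the number
$\Phi(G/(z-\lambda))$ is the sum of all the residues of
$$
\frac{G(z)}{(z-\lambda)(z-i)f(z)}.
$$
By \eqref{fG} and \eqref{prod}, this function is $O(|z|^{-4/3})$ on large circles which stay at a fixed
distance from $\{t_n\}$. So $\Phi(g_\lambda)=0$ for $\lambda\in\Lambda_1$, and $f$ does not belong to the
closed span of $\{g_\lambda\}_{\lambda\in\Lambda_1}$. The component of $f$ orthogonal to this span is
nonzero and vanishes on $\Lambda\setminus\Lambda_1$. Thus the mixed system
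$\{g_\lambda\}_{\lambda\in\Lambda_1}\cup\{K_\lambda\}_{\lambda\in\Lambda\setminus\Lambda_1}$ is incomplete.
\end{proof}

\end{document}
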